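# A short proof of the logarithmic light cone for the random XXZ chain at fixed energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgart and Klein proved that information propagates at most logarithmically in time in the infinite random XXZ chain, in any fixed energy window. Their proof extends over three papers. We give a short, self-contained proof of the full theorem, including the localization estimate on which it rests. The main new tool is a local partition of unity that finds an empty stretch of the chain while barely raising the energy. It gives the approximating observable by a closed formula.

## 1. Introduction

### The theorem

Call a down spin a particle. A *configuration* is a finite set $x\subset\mathbb Z$ of particle positions, and the configurations form an orthonormal basis of the Hilbert space. Let $N_i$ project onto the configurations containing $i$. For $\Lambda\subset\mathbb Z$ put

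$$
H_\Lambda=\sum_{\{i,i+1\}\subset\Lambda}h_i+\sum_{i\in\Lambda}(1+\lambda\omega_i)N_i,\qquad
h_i=-N_iN_{i+1}-\tfrac1{2\Delta}\left(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+\right).
$$

Here $\Delta>1$, $\lambda>0$, and the $\omega_i\in[0,1]$ are i.i.d. with a law $\mu$ of bounded density. Note that $\|h_i\|=1$. Write

$$P_E^\Lambda=\mathbf 1(H_\Lambda\le E),\qquad \tau^\Lambda_t(T)=e^{itH_\Lambda}Te^{-itH_\Lambda},$$

and omit $\Lambda$ when $\Lambda=\mathbb Z$. Let $[B]_r$ be the set of sites within distance $r$ of $B$, and let $\langle t\rangle=1+|t|$.

**Theorem.** *Fix $\Delta_0>1$, $\lambda_0>0$ and $E\ge0$. There are constants $C,D,\kappa,m>0$, depending only on $E,\Delta_0,\lambda_0,\mu$, with the following property. Let $\Delta\ge\Delta_0$, $\lambda\ge\lambda_0$ and $\lambda\Delta^2\ge D$. For every observable $T$ supported on a finite interval $\mathcal X$ with $\|T\|\le1$, every $\ell\in\mathbb N$ and every $t\in\mathbb R$, there is a random observable $T_t$ supported on $[\mathcal X]_\ell$ such that*

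$$\mathbb E\,\big\|P_E\big(\tau_t(T)-T_t\big)P_E\big\|\le C\langle t\rangle^\kappa e^{-m\ell}.$$

*Moreover, $\|T_t\|\le C$.*

Apart from its last sentence, this is [EK3, Theorem 2.1].

### Previous work

Localization in the lowest band, the droplet spectrum, was proved in [BW, EKS1], and non-spreading of information there in [EKS2]. For general $E$, the only proof of the theorem that I know is that of Elgart and Klein. It has three stages.

1. [EK1] proves finite-volume localization, in the form called quasi-locality.
2. [EK2] deduces the light cone in finite volume by a second induction on the energy. The bound contains a power of the volume.
3. [EK3] quotes that theorem and removes the volume factor.

### What is new

The contribution is the proof, which uses no result of these papers.

- Sections 4 and 5 replace stages 2 and 3 together. No finite-volume light cone and no second induction are needed. The observable $T_t$ is given by formula (5.1).
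- Section 3 gives a short proof of the part of stage 1 that we need. It works at an endpoint of an interval, and doubles the scale in intervals whose length is comparable to that scale. Polynomial volume factors are then harmless throughout.

The argument treats all $\Delta_0>1$ at once. Its constants do not depend on $|\mathcal X|$, whereas the detailed estimate in [EK3, Theorem 3.3] has a constant depending on $|\mathcal X|$. It also bounds $\|T_t\|$ uniformly in $t$.

Several ideas are borrowed. The formulation of localization through empty regions, the induction on energy in Section 3, the eigenvalue count and the exclusion of long clusters come from [EK1]. Fractional moments are due to [AM], and scale doubling for tightly grouped particles follows [AW]. Cutting the chain where it is empty, and reducing to a volume of size about $|t|$, appear in [EK2, EK3]. Gaussian time averaging is a device of Hastings [H]. Lemmas 1, 2 and 5 are versions of the Combes–Thomas, Wegner and Lieb–Robinson estimates [CT, W, LR], and are proved here.

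### Conventions

Constants $C,c>0$ may change from line to line and depend only on $E,\Delta_0,\lambda_0,\mu$. We always assume $\Delta\ge\Delta_0$ and $\lambda\ge\lambda_0$, and set

$$\delta=1-1/\Delta_0,\qquad M_E=\lceil 1+2E/\delta\rceil .$$

The projection onto a set $\mathcal C$ of configurations is $\mathbf 1_{\mathcal C}$. The projection onto configurations with no particle in $B$ is $V_B$. All Hamiltonians conserve the particle number and are bounded in each sector, so computations can be made on vectors of bounded particle number. Operator integrals are strong integrals.

## 2. Two elementary estimates

In Sections 2 and 3, $H_\Lambda$ acts on the span of the configurations $x\subset\Lambda$. Let $W(x)$ be the number of *clusters* of $x$, that is, maximal runs of consecutive particles. A *hop* moves one particle to an empty neighbouring site. Then

$$H_\Lambda=U-A,\qquad U(x)=W(x)+\lambda\sum_{i\in x}\omega_i,$$

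where $A$ has entry $1/(2\Delta)$ between configurations related by a hop, and $0$ otherwise. At most $2W(x)$ hops start from $x$, so $\pm A\le W/\Delta$. Hence

$$\pm A\le(1-\delta)U,\qquad H_\Lambda\ge\delta U\ge\delta W. \tag{2.1}$$

In particular, $H_\Lambda\ge\delta$ on the orthogonal complement of the vacuum $x=\emptyset$.

A finite nonempty $\Lambda$ has at most $(1+|\Lambda|^2)^k$ configurations with at most $k$ clusters. By min–max,

$$\operatorname{tr}P_E^\Lambda\le C|\Lambda|^C. \tag{2.2}$$

For any set $J$ of at least $\rho$ sites, Markov's inequality gives

$$\mathbb P\Big(\lambda\sum_{i\in J}\omega_i<M_E\Big)\le e^{M_E}\big(\mathbb E e^{-\lambda_0\omega_0}\big)^\rho\le Ce^{-c\rho}. \tag{2.3}$$

For finite $\Lambda$ and real $z$, let $G=G_\Lambda(z)$ be $(H_\Lambda-z)^{-1}$ on the complement of the vacuum, and $0$ on the vacuum.

**Lemma 1.** *Let $\mathcal C$ be a set of configurations, and let $\mathcal C_a$ consist of those within $a$ hops of $\mathcal C$. Suppose $U\ge M_E$ on $\mathcal C_\rho$.*

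(a) *For any $\Lambda\subset\mathbb Z$, $\ \|\mathbf 1_{\mathcal C}P_E^\Lambda\|\le Ce^{-c\rho}$.*

(b) *If $0\le z\le E$ and $Q$ is a projection with $\mathbf 1_{\mathcal C_\rho}Q=0$, then $\|\mathbf 1_{\mathcal C}GQ\|\le Ce^{-c\rho}(1+\|G\|)$.*

*Proof.* Take $(Y,Z)=(P_E^\Lambda,H_\Lambda P_E^\Lambda)$ in (a), and $(Y,Z)=(GQ,z)$ in (b). In both cases $\|Z\|\le E$ and

$$\mathbf 1_{\mathcal C_\rho}UY=\mathbf 1_{\mathcal C_\rho}(AY+YZ).$$

Put $u_a=\|\mathbf 1_{\mathcal C_a}U^{1/2}Y\|$. For $a<\rho$, multiply the identity by $\mathbf 1_{\mathcal C_a}U^{-1/2}$. By (2.1), $\|U^{-1/2}AU^{-1/2}\|\le1-\delta$ off the vacuum, so

$$u_a\le(1-\delta)u_{a+1}+(E/M_E)u_a\le(1-\delta/2)u_{a+1}.$$

Thus $\|\mathbf 1_{\mathcal C}Y\|\le u_0\le(1-\delta/2)^\rho\|U^{1/2}Y\|$. Finally, $\delta\|U^{1/2}Y\|^2\le\|Y^*H_\Lambda Y\|$, which is at most $E$ in (a) and at most $\|G\|+E\|G\|^2$ in (b). ∎

For $p\in\Lambda$, the compression of $H_\Lambda$ to $\ker N_p$ is $H_{\Lambda\setminus\{p\}}$. Let $G^p=G^p(z)$ denote $G_{\Lambda\setminus\{p\}}(z)$, extended by zero on the range of $N_p$. The resolvent identity and its adjoint give

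$$G(1-N_p)=G^p+GN_pAG^p, \tag{2.4}$$

$$(1-N_p)G(1-N_p)=G^p+G^pA\,N_pGN_p\,AG^p. \tag{2.5}$$

A particle can enter $p$ only from $p\pm1$. So for any operator $Y$,

$$\|N_pAG^pY\|\le\Delta^{-1}\max_\pm\|N_{p\pm1}G^pY\|. \tag{2.6}$$

**Lemma 2.** *Let $\Lambda$ be finite, $p\in\Lambda$ and $z\le E$. Write $\mathbb E_p$ for the average over $\omega_p$ alone.*

(a) *If $f\ge0$ vanishes on $(E,\infty)$ and does not depend on $\omega_p$, then $\mathbb E_p\operatorname{tr}\big(N_pf(H_\Lambda)\big)\le C|\Lambda|^C\int f$.*

(b) *$G$ exists almost surely, and $\mathbb E\|G\|^{1/2}\le C|\Lambda|^C$.*

(c) *Almost surely, $\mathbb E_p\|N_pGN_p\|^{1/4}\le C|\Lambda|^C\lambda^{-1/4}$.*

*Proof.* Work off the vacuum, and regard $v=\lambda\omega_p$ as a real parameter. Choose eigenvalues $\xi_n(v)$ and orthonormal eigenvectors $\psi_n(v)$ analytic in $v$. Then $\xi_n'=\|N_p\psi_n\|^2\in[0,1]$.

(a) The trace equals $\sum_n\xi_n'f(\xi_n)$. Each term has $v$-integral at most $\int f$. For $v\ge0$, only branches with $\xi_n(0)\le E$ contribute. Now use (2.2) and the bound $C/\lambda_0$ on the density of $v$.

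(b) Off the vacuum, $\sum_pN_p\ge1$. Apply (a), at energy $E+1$, to the indicator of $[z-\eta,z+\eta]$, and sum over $p$. This gives $\mathbb P(\|G\|\ge1/\eta)\le C|\Lambda|^C\eta$ for $0<\eta\le1$, which implies (b).

(c) By (b), $G^p$ exists almost surely. The Schur complement formula then gives $N_pGN_p=(v-\Theta)^{-1}$ on the range of $N_p$, with $\Theta$ Hermitian and independent of $v$. The eigenvalues of $\Theta$ are the values of $v$ at which some $\xi_n(v)$ equals $z$.

There are finitely many such values, so by monotonicity each branch supplies at most one. A branch that supplies a value $v\ge-1$ has $\xi_n(0)\le E+1$. By (2.2), the set $\mathcal V=\{-1\}\cup(\operatorname{spec}\Theta\cap[-1,\infty))$ therefore has at most $C|\Lambda|^C$ elements. Since

$$\|N_pGN_p\|^{1/4}\le\sum_{u\in\mathcal V}|\lambda\omega_p-u|^{-1/4}$$

and each term has mean at most $C\lambda^{-1/4}$, (c) follows. ∎

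## 3. Localization in a finite interval

In this section $\Lambda$ is a finite interval. Call a random operator or number $Y$, depending on $\Lambda$ and an integer scale $r\geq1$, *negligible* if

$$\mathbb E\min(1,\|Y\|)\le C|\Lambda|^Ce^{-cr}$$

uniformly in its other parameters. A sum of $C|\Lambda|^C$ such terms is negligible. Only large $r$ matter, and $r$ may be changed by a constant factor.

By Cauchy–Schwarz and Lemma 2(b),

$$\mathbb E\Big[\big((1+\|G\|)\min(1,\|Y\|)\big)^{1/4}\Big]\le C|\Lambda|^C\big(\mathbb E\min(1,\|Y\|)\big)^{1/4}.$$

This gives two rules for a negligible $Y$.

- **(N1)** $(1+\|G\|)Y$ is negligible.
- **(N2)** If also $\|Y\|\le2\|G\|$, then $\mathbb E\|Y\|^{1/4}\le C|\Lambda|^Ce^{-cr}$.

**Proposition 3.** *For every $E\ge0$ there is $D(E)$ such that, if $\lambda\Delta^2\ge D(E)$, then $N_bG_\Lambda(z)V_{[b]_r}$ is negligible for $z\le E$ and $b$ an endpoint of $\Lambda$.*

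*Proof.* For $z\le0$, expand $G$ in the Neumann series of $(U-z)^{-1/2}A(U-z)^{-1/2}$, an operator of norm at most $1-\delta$. It takes more than $r$ hops to go from the range of $V_{[b]_r}$ to that of $N_b$. Hence

$$\|N_bG_\Lambda(z)V_{[b]_r}\|\le\delta^{-1}(1-\delta)^r\qquad(z\le0). \tag{3.1}$$

This settles $E=0$. We assume the proposition for $E$ and prove it for $E+\delta$.

First we record what the hypothesis says about a cut interval. Let $I,J$ be the two sides of a site $p\in\Lambda$, and let $b$ be either endpoint of $I$. Then

$$
\begin{aligned}
&N_bG^p(z)V_{[b]_r}&&\text{is negligible for } z\le E,\\
&N_bG^p(z)V_{[b]_r}(1-V_J)&&\text{is negligible for } z\le E+\delta.
\end{aligned}\tag{3.2}
$$

To see this, replace $[b]_r$ by $[b]_r\cap I$, which can only increase the norms, and diagonalize $H_J$. Both operators become direct sums of $N_bG_I(z-\xi)V_{[b]_r\cap I}$ over eigenvalues $\xi$ of $H_J$. We have $\xi\ge0$ in the first line and $\xi\ge\delta$ in the second. The summands with $\xi\ge z$ obey (3.1). By (2.2) there are at most $C|\Lambda|^C$ others. The hypothesis applies to each of them, because $\xi$ is independent of the field in $I$.

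Now fix $0<z\le E+\delta$. Let $\Pi_r$ project onto the configurations of diameter less than $r$, including the vacuum.

**Step 1: only narrow configurations matter.** We claim that, for an endpoint $b$ of $\Lambda$,

$$N_bGV_{[b]_r}-\Pi_rN_bGV_{[b]_r}\Pi_r\quad\text{is negligible.} \tag{3.3}$$

It suffices to show that $QGQ'(1-\Pi_r)$ is negligible when $(Q,Q')$ is either ordering of the pair $N_b,V_{[b]_r}$. Put $M=M_{E+\delta}$ and $\rho=\lfloor r/(10M)\rfloor$. We may assume $\rho\ge2$.

Say that $x$ *splits at $p$* if it has particles on both sides of $p$ and none in $[p]_\rho$. Let $\Sigma_p$ project onto these configurations. By (2.4) and (2.6),

$$\|QGQ'\Sigma_p\|\le\|QG^pQ'\Sigma_p\|+\|G\|\max_\pm\|N_{p\pm1}G^p\Sigma_p\|.$$

We have $\Sigma_p\le V_{[p\pm1]_{\rho-1}}$. For either side $J$ of $p$ we also have $\Sigma_p\le1-V_J$, and $V_J$ commutes with $G^p$. So both terms are negligible, by the second line of (3.2), its adjoint, and (N1). Summing over $p$ disposes of all configurations that split.

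Let $\mathcal C$ be the remaining set: the configurations in the range of $Q'$ that have diameter at least $r$ and split nowhere. Their consecutive particles are at most $2\rho+1$ apart. Thus any $y\in\mathcal C_\rho$ has diameter at least $r-\rho>r/2$, and its consecutive particles are at most $3\rho+1$ apart.

By (2.3), outside an event of probability $C|\Lambda|e^{-c\rho}$, every run of $\rho$ sites in $\Lambda$ has $\lambda\sum\omega_i\ge M$. If then $U(y)<M$, the configuration $y$ would have fewer than $M$ clusters, each with fewer than $\rho$ sites. Its diameter would be at most $M(4\rho+1)\le r/2$, a contradiction. So $U\ge M$ on $\mathcal C_\rho$. Also $\mathbf 1_{\mathcal C_\rho}Q=0$, since $\rho\le r$. By Lemma 1(b) and (N1), $QG\mathbf 1_{\mathcal C}$ is negligible. This proves (3.3).

**Step 2: a narrow configuration does not cross an interval.** For $r=2,4,8,\dots$ define

$$g_r=\|N_{2r-1}\,G_{[1,2r-1]}(z)\,N_1\Pi_r\|,\qquad a_r=\mathbb E\,g_r^{1/4}.$$

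Here $N_1\Pi_r$ selects the configurations with $1\in x\subset[1,r]$.

Take $\Lambda=[1,4r-1]$, $b=4r-1$ and $p=2r$. Since $N_1\Pi_{2r}\le V_{[b]_r}$, (3.3) and (N2) give

$$a_{2r}\le\mathbb E\|\Pi_rN_bGN_1\Pi_r\|^{1/4}+Ce^{-cr}.$$

The projections $N_1\Pi_r$ and $N_b\Pi_r$ select configurations lying on opposite sides of $p$, so $G^p$ does not connect them. By (2.5) and (2.6),

$$\|\Pi_rN_bGN_1\Pi_r\|\le\Delta^{-2}\,g_r'\,\|N_pGN_p\|\,g_r,$$

where $g_r'$ is the mirror image of $g_r$ on $[2r+1,4r-1]$. The variables $g_r,g_r',\omega_p$ are independent, and $g'_r$ has the law of $g_r$. Average over $\omega_p$ first, using Lemma 2(c). Together with Lemma 2(b), this gives constants $k,\gamma,C_0>0$ such that

$$a_{2r}\le\varepsilon r^ka_r^2+C_0e^{-3\gamma r},\qquad a_r\le r^k,\qquad\text{where }\varepsilon=(\lambda\Delta^2)^{-1/4}. \tag{3.4}$$

These constants are uniform in $z$ and in the region $\lambda\Delta^2\ge D(E)$.

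Put $\alpha_r=\frac12(2r)^{-k}e^{-\gamma r}$, so that $r^k\alpha_r^2=\frac12\alpha_{2r}$. Choose a power of two $r_0\geq2$ such that $C_0e^{-3\gamma r}\le\frac12\alpha_{2r}$ for all $r\ge r_0$. Then choose $D(E+\delta)\ge\max(1,D(E))$ so large that $\varepsilon r_0^{3k}\le\frac12\alpha_{2r_0}$ whenever $\lambda\Delta^2\ge D(E+\delta)$. By (3.4), $a_{2r_0}\le\alpha_{2r_0}$, and inductively $a_r\le\alpha_r$ for all larger powers of two. Hence $a_r\le Ce^{-\gamma r}$.

**Step 3: general intervals.** By translation and reflection, take $\Lambda=[1,n]$ and $b=1$. We may assume $4\le r<n$, since $V_{[1]_r}$ is the vacuum projection when $r\ge n$. Let $\rho\in(r/4,r/2]$ be a power of two, and let $p=2\rho$.

By (3.3) at scale $\rho$, the operator $V_{[1]_r}GN_1(1-\Pi_\rho)$ is negligible. For the rest, note that $V_{[1]_r}G^pN_1\Pi_\rho=0$, because $G^p$ keeps the particles in $[1,p-1]$. So (2.4) and (2.6) give

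$$\|V_{[1]_r}GN_1\Pi_\rho\|\le\|G\|\,g_\rho .$$

This is negligible by Step 2 and (N1). ∎

**Corollary 4.** *If $\lambda\Delta^2\ge D(E)$, then for every finite interval $\Lambda$, every $b\in\Lambda$ and every $r\ge1$,*

$$\mathbb E\sup_t\|N_be^{-itH_\Lambda}P^\Lambda_EV_{[b]_r}\|\le C|\Lambda|^Ce^{-cr}.$$

*Proof.* For $\xi\in[0,E]$ put $f(\xi)=\min(1,\|V_{[b]_r}G^b(\xi)AN_b\|)$, with $f(\xi)=1$ where $G^b(\xi)$ does not exist. Put $f=0$ elsewhere. This function does not depend on $\omega_b$. By (2.6) and the first line of (3.2), $\mathbb Ef(\xi)\le C|\Lambda|^Ce^{-cr}$.

Let $\psi_n$ be an orthonormal eigenbasis for the eigenvalues $\xi_n\in(0,E]$ of $H_\Lambda$. The eigenvalue equation gives $(1-N_b)\psi_n=G^b(\xi_n)AN_b\psi_n$ whenever $G^b(\xi_n)$ exists. So in all cases $\|V_{[b]_r}\psi_n\|^2\le f(\xi_n)$. By Cauchy–Schwarz and (2.2), the supremum is at most

$$\sum_n\|N_b\psi_n\|\,\|V_{[b]_r}\psi_n\|\le C|\Lambda|^C\big(\operatorname{tr}N_bf(H_\Lambda)\big)^{1/2}.$$

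Take expectations, using Jensen's inequality and Lemma 2(a). ∎

Corollary 4 is a case of [EK1, Corollary 2.6]. It is the only result of this section used below.

## 4. A partition of unity that finds an empty region

From now on all operators act on the infinite chain, and $H_\Lambda$ means $H_\Lambda\otimes1$. This section does not use localization.

For a finite set $\Lambda$, let $H^{|\Lambda}=H_\Lambda+H_{\mathbb Z\setminus\Lambda}$ be the cut Hamiltonian. Let $\partial\Lambda$ be the set of endpoints of the removed bonds. If $\Lambda$ is an interval, $\partial\Lambda$ has at most four sites, and $H-H^{|\Lambda}$ has norm at most $2$ and vanishes on the range of $V_{\partial\Lambda}$. Duhamel's formula then gives, for any bounded $Y$,

$$\|(e^{-itH}-e^{-itH^{|\Lambda}})Y\|\le2\int_{|s|\le|t|}\|(1-V_{\partial\Lambda})e^{-isH}Y\|\,ds. \tag{4.1}$$

**Lemma 5.** *Let $B$ be a union of at most two finite intervals, and let $X$ be supported in $B$ with $\|X\|\le1$. For $|s|\le r/60$,*

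$$\|\tau_s(X)-\tau_s^{[B]_r}(X)\|\le2e^{-r},\qquad\|(1-V_B)e^{-isH}V_{[B]_r}\|\le2e^{-r}.$$

*Proof.* Let $d_a(s)=\|\tau_s(X)-\tau_s^{[B]_a}(X)\|$, and take $s\ge0$; negative $s$ is the same. For $a\ge1$, the operator $\Gamma=H-H^{|[B]_a}$ has norm at most $4$ and is supported outside $[B]_{a-1}$. By Duhamel's formula,

$$d_a(s)\le\int_0^s\|[\Gamma,\tau_u(X)]\|\,du\le8\int_0^sd_{a-1}(u)\,du.$$

Since $d_0\le2$, we get $d_r(s)\le2(8s)^r/r!\le2(8e/60)^r\le2e^{-r}$. For the second bound take $X=1-V_B$, and note that $\tau_s^{[B]_r}(X)V_{[B]_r}=0$. ∎

Let $w_r(s)=(2\pi r)^{-1/2}e^{-s^2/(2r)}$. This probability density gives mass at most $Ce^{-cr}$ to $|s|>r/60$.

**Lemma 6.** *Let $H'$ be self-adjoint, $\|X\|\le1$, $\xi\in\mathbb R$ and $\nu>0$. Then*

$$\Big\|\mathbf 1(H'>\xi+\nu)\int w_r(s)\,e^{isH'}Xe^{-isH}\,ds\;P_\xi\Big\|\le e^{-r\nu^2/2}.$$

*Proof.* The matrix elements of $\mathbf 1(H'>\xi+\nu)e^{isH'}Xe^{-isH}P_\xi$ between unit vectors extend analytically to $\operatorname{Im}s>0$, where they are bounded by $e^{-\nu\operatorname{Im}s}$. Shift the contour to $\operatorname{Im}s=r\nu$. On that line $\int|w_r|=e^{r\nu^2/2}$. ∎

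**Proposition 7.** *Let $E\ge0$ and $K=2M_{E+1}$. Given a finite interval $\mathcal X$ and $r\ge1$, put $\Lambda_j=[\mathcal X]_{12jr}$ for $1\le j\le K$. There are random operators $\Phi_S\ge0$, indexed by $S\subset\{1,\dots,K\}$ and supported in $[\mathcal X]_{16Kr}\setminus\mathcal X$, such that $\sum_S\Phi_S=1$ and:*

(a) *$\|(1-P_{E+1})\Phi_SP_E\|\le Ce^{-cr}$;*

(b) *$\|(1-V_{[\partial\Lambda_j]_r})\Phi_S\|\le Ce^{-cr}$ for every $j\in S$;*

(c) *$\mathbb E\|\Phi_SP_E\|\le Ce^{-cr}$ if $|S|\le K/2$.*

In words, local operators split a low-energy state into low-energy pieces, each of which is empty near a majority of the cuts $\partial\Lambda_j$.

*Proof.* Write $B_j^n=[\partial\Lambda_j]_{nr}$. Each of the disjoint sets $B_j^4$ consists of one interval on each side of $\mathcal X$. Consecutive intervals on the same side are separated by a *gap* of $4r-2\ge r$ sites. Define

$$F_j=\int w_r(s)\,\tau_s^{B_j^3}\big(V_{B_j^2}\big)\,ds,\qquad\Phi_S=\prod_{j\in S}F_j\prod_{j\notin S}(1-F_j).$$

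We have $0\le F_j\le1$, and $F_j$ is supported in $B_j^3\subset[\mathcal X]_{16Kr}\setminus\mathcal X$. So the $F_j$ commute, $\Phi_S\ge0$, and $\sum_S\Phi_S=1$. By Lemma 5 and the Gaussian tail bound,

$$\Big\|F_j-\int w_r(s)\,\tau_s\big(V_{B_j^2}\big)\,ds\Big\|\le Ce^{-cr}. \tag{4.2}$$

(a) By (4.2) and Lemma 6, $\|(1-P_{\xi+1/K})F_jP_\xi\|\le Ce^{-cr}$ for every $\xi$. The same holds for $1-F_j$. Apply this to the $K$ factors of $\Phi_S$ in turn.

(b) The second bound of Lemma 5 gives $\|(1-V_{B_j^1})\tau_s(V_{B_j^2})\|\le2e^{-r}$ for $|s|\le r/60$. By (4.2), $\|(1-V_{B_j^1})F_j\|\le Ce^{-cr}$.

(c) The vacuum of $B_j^3$ is invariant under its own dynamics, so $V_{B_j^3}(1-F_j)=0$. Hence $\Phi_S=\mathbf 1_{\mathcal C}\Phi_S$, where $\mathcal C$ consists of the configurations that meet $B_j^3$ for every $j\notin S$.

A configuration within $r$ hops of $\mathcal C$ meets at least $K/2=M_{E+1}$ of the sets $B_j^4$. So either it has at least $M_{E+1}$ clusters, or it fills one of the $2(K-1)$ gaps. By (2.3), $U\ge M_{E+1}$ on $\mathcal C_r$ outside an event of probability $Ce^{-cr}$. Lemma 1(a) gives $\mathbb E\|\mathbf 1_{\mathcal C}P_{E+1}\|\le Ce^{-cr}$. Together with (a), this proves (c). ∎

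## 5. Proof of the theorem

Fix $t\in\mathbb R$ and $r\ge1$. Write $Y\approx Y'$ if

$$\mathbb E\|Y-Y'\|\le C\langle t\rangle^Ce^{-cr}.$$

We use Proposition 7 twice. The first use transfers Corollary 4 to the infinite chain: at low energy, the centre of an empty region stays empty.

**Proposition 8.** *Let $\lambda\Delta^2\ge D(E+2)$ and $b\in\mathbb Z$. Let $Y$ be a random operator with $\|Y\|\le1$, $Y\approx P_EY$ and $Y\approx V_{[b]_r}Y$. Then $N_be^{-isH}Y\approx0$, uniformly in $|s|\le|t|$.*

*Proof.* Apply Proposition 7 to the interval $[b]_r$ at the scale $R=r+\lceil60|t|\rceil$. By part (c), $\Phi_\emptyset Y\approx0$. So it suffices to show that $N_be^{-isH}\Phi_SY\approx0$ for each nonempty $S$. Choose $j\in S$, and put $\Lambda=\Lambda_j$ and $H'=H^{|\Lambda}$. Then $|\Lambda|\le CR$.

By part (b), the second bound of Lemma 5, and (4.1),

$$\|(e^{-iuH}-e^{-iuH'})\Phi_S\|\le Ce^{-cR}\qquad(|u|\le R/60). \tag{$*$}$$

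Averaging $(*)$ against $w_R$, and then using part (a), gives

$$\Phi_SY\approx\int w_R(u)\,e^{iuH'}e^{-iuH}\,du\;P_{E+1}\Phi_SY.$$

By Lemma 6, $\mathbf 1(H'>E+2)\Phi_SY\approx0$. Since $H_{\mathbb Z\setminus\Lambda}$ is nonnegative and commutes with $H_\Lambda$, it follows that $\Phi_SY\approx P^\Lambda_{E+2}\Phi_SY$. Also, $\Phi_S$ commutes with $V_{[b]_r}$, because their supports are disjoint. Thus

$$\Phi_SY\approx P^\Lambda_{E+2}V_{[b]_r}\Phi_SY.$$

Using $(*)$ at $u=s$, we obtain

$$N_be^{-isH}\Phi_SY\approx e^{-isH_{\mathbb Z\setminus\Lambda}}\Big(N_be^{-isH_\Lambda}P^\Lambda_{E+2}V_{[b]_r}\Big)\Phi_SY.$$

By Corollary 4, the expected norm of the bracket is at most $CR^Ce^{-cr}$. Since $R\le Cr\langle t\rangle$, the right side is $\approx0$. ∎

*Proof of the theorem.* Let $D=D(E+3)$, $K=2M_{E+1}$ and $r=\lfloor\ell/(16K)\rfloor$. If $r=0$, take $T_t=T$; the bound is then trivial. Otherwise apply Proposition 7 to $\mathcal X$ at scale $r$.

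Call $S$ *large* if $|S|>K/2$. Any two large sets intersect, so we may put $j(S,S')=\min(S\cap S')$ and define

$$\boxed{\;T_t=\sum_{S,S'\ \mathrm{large}}\Phi_S\;\tau_t^{\Lambda_{j(S,S')}}(T)\;\Phi_{S'}\;}\tag{5.1}$$

This observable is supported in $[\mathcal X]_{16Kr}\subset[\mathcal X]_\ell$, and $\|T_t\|\le4^K$.

Let $j\in S$ and $b\in\partial\Lambda_j$. By parts (a) and (b) of Proposition 7, the operator $Y=\Phi_SP_E$ satisfies the hypotheses of Proposition 8 at energy $E+1$. So $N_be^{-isH}\Phi_SP_E\approx0$ for $|s|\le|t|$. Summing over the four sites of $\partial\Lambda_j$ and using (4.1), we get

$$e^{-itH}\Phi_SP_E\approx e^{-itH^{|\Lambda_j}}\Phi_SP_E\qquad(j\in S). \tag{5.2}$$

Since $T$ is supported in $\Lambda_j$, we have $e^{itH^{|\Lambda_j}}Te^{-itH^{|\Lambda_j}}=\tau_t^{\Lambda_j}(T)$. Now use Proposition 7(c), and then (5.2) on both sides of $T$ with $j=j(S,S')$:

$$
\begin{aligned}
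P_E\tau_t(T)P_E
&\approx\sum_{S,S'\ \mathrm{large}}\big(e^{-itH}\Phi_SP_E\big)^*\,T\,\big(e^{-itH}\Phi_{S'}P_E\big)\\
&\approx\sum_{S,S'\ \mathrm{large}}P_E\Phi_S\,\tau_t^{\Lambda_{j(S,S')}}(T)\,\Phi_{S'}P_E
\;=\;P_ET_tP_E .
\end{aligned}
$$

Since $r\ge\ell/(32K)$ and no constant depends on $\mathcal X$, this is the theorem. ∎
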